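\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\oB}{\overline{B}}

\begin{document}
\title{A short proof of global existence and stabilization\\ in a one-dimensional model for urban crime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note concerns the urban crime model
\[
\left\{\begin{array}{l}
u_t=u_{xx}-\chi\big(\frac uv v_x\big)_x-uv+B_1(x,t),\\[1mm]
v_t=v_{xx}+uv-v+B_2(x,t),
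\end{array}\right.
\]
in a bounded interval under no-flux boundary conditions. Rodr\'iguez and Winkler proved its global classical solvability for every $\chi>0$ by analyzing the functionals $\io u^pv^q$. We give a direct proof, in which the mass bound leads to a bound for $v$ in $W^{1,r}$ and then to a bound for $u$ in $L^\infty$, each by a single linear inequality.

The same two inequalities yield their results on boundedness and large time behavior. Moreover, the condition $\chi<\frac12\sqrt{6\sqrt3+9}$ in their theorem on boundedness and stabilization of $v$ turns out to be unnecessary.\\[5pt]
{\bf Keywords:} urban crime, global existence, boundedness, stabilization\\
{\bf MSC (2020):} 35Q91 (primary); 35B40, 35K55 (secondary)
\end{abstract}

\section{Introduction}

To explain why burglaries cluster in so-called hotspots, Short et al.~\cite{Short} proposed a cross-diffusion system whose one-dimensional form is
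\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=u_{xx}-\chi\big(\frac uv v_x\big)_x-uv+B_1(x,t),\qquad & x\in\Omega,\ t>0,\\[1mm]
v_t=v_{xx}+uv-v+B_2(x,t), & x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
their derivation giving $\chi=2$. Offenders, with density $u$, drift toward places of high attractiveness $v$. Crimes occur at the rate $uv$, and each of them removes an offender and makes its site more attractive. The functions $B_1$ and $B_2$ are external sources.

Local solvability of the model was studied in \cite{RB}. In bounded intervals, global existence for all $\chi>0$ is due to Rodr\'iguez and Winkler \cite{RW}, and global existence and boundedness are also the subject of the work \cite{WWF} by Wang, Wang and Feng. In dimensions $n\ge2$, global classical solutions are known for $\chi<\frac2n$ (\cite{Freitag}), for small data (\cite{AKL}, \cite{TW21}), and in the presence of strong logistic damping (\cite{Le}, \cite{LX}). Radial generalized solutions in a disk are constructed in \cite{W19}.

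For the classical Keller--Segel system in an interval, where the signal is produced at the rate $u$, conservation of mass suffices to exclude blow-up (\cite{OY}, \cite{HP}). The apparent obstacle in \eqref{0} is the quadratic production term $uv$. In \cite{RW} it is overcome by a chain of estimates. A weighted gradient bound for $v$ gives space-time integrability of $v$. This enters an entropy-type inequality for $\io u^pv^q$, with exponents adapted to $\chi$, which gives space-time integrability of $u$. From there one obtains a bound for $v_x$ in $L^r$ with $r$ near $1$, and finally a H\"older bound for $u$. When $v$ has no uniform positive lower bound, a further recursion over $p$ and $q$ is used, and this restricts $\chi$.

\medskip
\noindent{\bf Main results.}\quad
Our purpose is to show that this chain can be replaced by two linear inequalities. We keep the setting of \cite{RW}. Thus $\Omega\subset\R$ is a bounded open interval, \eqref{0} is supplemented by
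\begin{equation}\label{0b}
u_x=v_x=0\quad\mbox{on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0\quad\mbox{in }\Omega,
\end{equation}
and the standing assumptions are
\begin{equation}\label{B}
0\le B_1,B_2\in L^\infty(\Omega\times(0,\infty))\cap C^\vartheta_{loc}(\bom\times[0,\infty))\quad\mbox{for some }\vartheta\in(0,1)
\end{equation}
and
\begin{equation}\label{init}
u_0\in C^0(\bom),\quad v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0\ \mbox{ and }\ v_0>0\ \mbox{ in }\bom.
\end{equation}
Since \eqref{0} involves $\frac1v$, positivity of $v$ is part of the notion of a solution. The main theorem is \cite[Theorem 1.1]{RW}.

\begin{theo}\label{theo1}
Let $\chi>0$, and assume \eqref{B} and \eqref{init}. Then \eqref{0}, \eqref{0b} has a global classical solution which, for every $r\in(1,\infty)$, is the only one satisfying
\begin{equation}\label{class}
\left\{\begin{array}{l}
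u\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),\\[1mm]
v\in C^0([0,\infty);W^{1,r}(\Omega))\cap C^{2,1}(\bom\times(0,\infty)).
\end{array}\right.
\end{equation}
We have $u\ge0$ and $v>0$ everywhere. For each $t>0$ also $u(\cdot,t)>0$ in $\bom$, unless both $u_0\equiv0$ and $B_1\equiv0$ in $\Omega\times(0,t)$.
\end{theo}

The last exception is not mentioned in \cite{RW}, but it is necessary: in that case $u(\cdot,t)\equiv0$ by \eqref{mass2} below. The results on large time behavior refer to the conditions
\begin{align}
&\int_0^\infty\!\!\io B_1<\infty,\tag{H1}\label{H1}\\
&\int_t^{t+1}\!\!\io B_1\to0\quad\mbox{as }t\to\infty,\tag{H1'}\label{H1p}\\
&\inf_{t>0}\io B_2(\cdot,t)>0,\tag{H2}\label{H2}\\
&\int_t^{t+1}\!\!\io(B_2-B_{2,\infty})^2\to0\quad\mbox{as }t\to\infty,\quad\mbox{for some }B_{2,\infty}\in L^2(\Omega).\tag{H3}\label{H3}
\end{align}
Our two inequalities do not involve the length of the time interval, and so they also give \cite[Theorem 1.2]{RW}.

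\begin{theo}\label{theo2}
Let $\chi>0$, and assume \eqref{B}, \eqref{init} and \eqref{H2}. Then $u$, $v$ and $\frac1v$ are bounded in $\Omega\times(0,\infty)$. If \eqref{H1p} holds as well, then $u(\cdot,t)\to0$ in $L^\infty(\Omega)$ as $t\to\infty$.
\end{theo}

The next statement extends \cite[Theorem 1.3]{RW}, which assumes $\chi<\frac12\sqrt{6\sqrt3+9}$ and has $L^\infty(\Omega)$ in place of $W^{1,r}(\Omega)$.

\begin{theo}\label{theo3}
Let $\chi>0$ and $r\in(1,\infty)$, and assume \eqref{B}, \eqref{init} and \eqref{H1}. Then there is $C>0$, independent of $\chi$, such that
\[
\|v(\cdot,t)\|_{L^\infty(\Omega)}+\|v_x(\cdot,t)\|_{L^r(\Omega)}\le C\qquad\mbox{for all }t>0.
\]
If \eqref{H3} holds as well, then $v(\cdot,t)\to v_\infty$ in $W^{1,r}(\Omega)$, and hence uniformly, as $t\to\infty$. Here $v_\infty\in W^{2,2}(\Omega)$ solves
\begin{equation}\label{vinf}
-v_\infty''+v_\infty=B_{2,\infty}\quad\mbox{in }\Omega,\qquad v_\infty'=0\quad\mbox{on }\partial\Omega.
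\end{equation}
\end{theo}

The restriction on $\chi$ therefore also disappears from \cite[Corollary 1.4]{RW}, which is deduced as there.

\begin{cor}\label{cor4}
Let $\chi>0$, assume \eqref{B}, \eqref{init} and \eqref{H1}, and suppose that $B_2(\cdot,t)\to B_{2,\infty}$ a.e.~in $\Omega$ as $t\to\infty$, where $0\not\equiv B_{2,\infty}\in L^1(\Omega)$. Then $(u,v)(\cdot,t)\to(0,v_\infty)$ uniformly in $\Omega$ as $t\to\infty$.
\end{cor}
\proof
Since $B_2$ is bounded, the convergence takes place in $L^2(\Omega)$. Hence \eqref{H3} holds and Theorem \ref{theo3} applies. Also $\inf_{t>t_0}\io B_2(\cdot,t)>0$ for some $t_0>0$, so that Theorem \ref{theo2} applies to the solution restarted at $t_0$.
\qed

\noindent{\bf The method and its precursors.}\quad
We read the second equation as a linear equation for $v$ whose potential $u$ is bounded in $L^1(\Omega)$, and we subtract and add a large multiple of $v$:
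\[
v_t-v_{xx}+\lambda v=uv+(\lambda-1)v+B_2.
\]
In one dimension, the solution operator of the left-hand side maps $L^\infty_tL^1_x$ into $L^\infty_tW^{1,r}_x$, with a norm that tends to zero as $\lambda\to\infty$. So the term $uv$ can be absorbed, while the added term costs only a multiple of the mass of $v$. The first equation then has a drift bounded in $L^r(\Omega)$, and the same step bounds $u$.

The ingredients have the following origins. The mass bound and the lower bound for $v$ are those of \cite[Section 2]{RW}, and are proved again below. The passage from mass bounds to $L^r$ gradient bounds by heat smoothing is familiar in one-dimensional chemotaxis. A close instance is \cite[Lemmas 3.1--3.3]{TW19}, where the shift with $\lambda=1$ also appears; there the signal is consumed, and hence bounded by the maximum principle. Absorbing a potential by taking $\lambda$ large is the standard device for potentials of Kato class (\cite{Simon}).

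For the crime model itself, the closest argument known to us is that of Fuest and Heihoff \cite[Lemma 2.4]{FH}. For $n\ge3$ and $B_1=B_2=0$, they show that a bound for $u$ in $L^p$ with $p>\frac n2$ controls $v$ in $W^{1,q}$, for some $q>n$, on finite time intervals. They combine an $L^2$ estimate, Ehrling's lemma, semigroup estimates and interpolation. Our Lemma \ref{lem_v} is a counterpart for $n=p=1$, in which the damping removes the intermediate steps and makes the bound uniform in time. We did not have access to the text of \cite{WWF}, and make no comparison with the details of its proof.

\medskip
\noindent{\bf Outline.}\quad
Section \ref{sec2} contains routine material, included to keep the note self-contained. The two inequalities are proved in Section \ref{sec3}, and the theorems are read off from them in Sections \ref{sec4} and \ref{sec5}. From parabolic theory we quote only Duhamel's formula, the regularity of heat potentials and the strong maximum principle.

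\section{Local solutions and basic estimates}\label{sec2}

We take $\Omega=(0,L)$ and extend $u$, $v$ and all data to even $2L$-periodic functions of $x\in\R$. Classical solutions of the Neumann problem then correspond exactly to even periodic classical solutions of \eqref{0}, and the flux $\frac uvv_x$ is odd. We fix $r\in(1,\infty)$, write $u(t)$ for $u(\cdot,t)$, and put
\[
\|\varphi\|_q:=\|\varphi\|_{L^q(\Omega)},\qquad
\|\varphi\|_W:=\|\varphi\|_\infty+\|\varphi_x\|_r,\qquad
\oB:=\sup_{t>0}\io(B_1+B_2)(\cdot,t).
\]
Thus $\|\cdot\|_W$ is an equivalent norm on $W^{1,r}(\Omega)$. For periodic $\varphi$ let $e^{t\Delta}\varphi:=\Gamma_t*\varphi$, where $\Gamma_t(x):=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. These operators preserve order, constants and parity, and commute with $\partial_x$. On even functions they form a strongly continuous contraction semigroup both in $C^0(\bom)$ and in $(W^{1,r}(\Omega),\|\cdot\|_W)$.

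The dimension enters through the inequality $\alpha<1$ in the following standard estimate.

\begin{lem}\label{lem_heat}
There are $c>0$ and $\alpha\in(0,1)$, depending only on $L$ and $r$, such that with $k(t):=c(1+t^{-\alpha})$ we have
\begin{equation}\label{heat}
\|e^{t\Delta}\varphi\|_W\le k(t)\|\varphi\|_1
\qquad\mbox{and}\qquad
\|\partial_xe^{t\Delta}\psi\|_\infty\le k(t)\|\psi\|_r
\end{equation}
for all $t>0$, all even periodic $\varphi\in L^1_{loc}(\R)$ and all odd periodic $\psi\in L^r_{loc}(\R)$.
\end{lem}
\proof
The operator $e^{t\Delta}$ is convolution over one period with $H_t:=\sum_{j\in\Z}\Gamma_t(\cdot+2jL)$. As $H_t$ is even, $\io H_t=\frac12$ and $H_t'(0)=0$. Hence
\[
\|H_t'\|_1\le\|\Gamma_t'\|_{L^1(\R)}\le t^{-\frac12},\qquad
\|H_t'\|_\infty\le\|\Gamma_t''\|_{L^1(\R)}\le t^{-1},\qquad
\|H_t\|_\infty\le\tfrac1{2L}+t^{-\frac12},
\]
and so $\|H_t'\|_q\le t^{-1+\frac1{2q}}$ for $1<q<\infty$. With $r':=\frac r{r-1}$, Young's convolution inequality bounds the left-hand sides in \eqref{heat} by $2(\|H_t\|_\infty+\|H_t'\|_r)\|\varphi\|_1$ and $2\|H_t'\|_{r'}\|\psi\|_r$, respectively. We may thus take $\alpha:=1-\frac1{2\max\{r,r'\}}$.
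\qed

For $\lambda\ge0$ we write
\[
(P_\lambda f)(t):=\int_0^te^{-\lambda(t-s)}e^{(t-s)\Delta}f(s)\,ds.
\]
Local solutions come from the usual fixed point argument (cf.~\cite{HW}).

\begin{lem}\label{lem_loc}
There are $\tm\in(0,\infty]$ and a unique classical solution of \eqref{0}, \eqref{0b} on $[0,\tm)$ in the class \eqref{class}, with $\infty$ replaced by $\tm$. It satisfies $u\ge0$, and
\begin{equation}\label{ext}
\tm<\infty\quad\mbox{implies}\quad
\sup_{t<\tm}\Big\{\|u(t)\|_\infty+\|v(t)\|_W+\Big\|\frac1{v(t)}\Big\|_\infty\Big\}=\infty.
\end{equation}
\end{lem}
\proof
{\em Fixed point.} Put $g:=\chi\frac uvv_x$. Duhamel's formula on $[t_0,t]$, with $t_0\searrow0$, shows that every solution in the stated class satisfies
\begin{equation}\label{mild}
u=e^{t\Delta}u_0-\partial_xP_0g+P_0(B_1-uv),\qquad v=e^{t\Delta}v_0+P_0(uv-v+B_2).
\end{equation}
Let $R\ge\|u_0\|_\infty+\|v_0\|_W+\|1/v_0\|_\infty$. Consider the closed subset $S$ of $X:=C^0([0,T];C^0(\bom)\times W^{1,r}(\Omega))$ on which $\|u\|_\infty+\|v\|_W\le2R$ and $v\ge\frac1{2R}$ at all times. Under these constraints, $g\in L^r(\Omega)$ and the two reaction terms in $L^1(\Omega)$ are bounded and Lipschitz functions of $(u,v)$. By \eqref{heat}, the integral terms in \eqref{mild} thus define a map $S\to X$ whose size and Lipschitz constant are at most $C(R)\int_0^Tk$. Since $e^{t\Delta}v_0\ge\frac1R$, the right-hand side of \eqref{mild} is a contraction of $S$ into itself for all $T\le T(R)$, with some $T(R)>0$.

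This step needs $v_0$ only in $W^{1,r}(\Omega)$, and by \eqref{B} the same $T(R)$ works for every starting time. Continuation therefore gives a maximal solution of \eqref{mild} with the property \eqref{ext}. It is unique, because two solutions that agree up to some time lie in a common set $S$ on a short interval after it.

{\em Regularity.} We use two classical facts on heat potentials in $\R\times(0,T)$ (\cite[Chapters III and IV]{LSU}), where ``H\"older'' means locally H\"older continuous with some exponent:
\begin{itemize}
\item[(a)] If $f$ is bounded, then $P_0f$ and $\partial_xP_0f$ are bounded and H\"older.
\item[(b)] If $f$ is bounded and H\"older, then $\partial_tP_0f$ and $\partial_x^2P_0f$ are H\"older, and $(\partial_t-\partial_x^2)P_0f=f$.
\end{itemize}
Let $T<\tm$. By (a) and since $v_0\in W^{1,\infty}(\Omega)$, both $v$ and $v_x$ are bounded and H\"older. Thus $g$ is bounded, and $u$ is H\"older by (a). Now $g$ and the reaction terms are H\"older, so by (b) the same holds for $v_t$, $v_{xx}$ and $u_x$, and hence for $g_x$. After restarting \eqref{mild} at any positive time we may replace $\partial_xP_0g$ by $P_0g_x$. Then (b) shows that also $u\in C^{2,1}$, and that \eqref{0} holds classically.

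{\em Sign of $u$.} We have just seen that $b:=\chi\frac{v_x}v$ is bounded in $\Omega\times(0,T)$. Testing the first equation by $-u_-$, where $u_-:=\max\{-u,0\}$, and using $v>0$ and $B_1\ge0$, we get
\[
\frac12\frac d{dt}\io u_-^2\le-\io(u_-)_x^2+\io b\,u_-(u_-)_x\le\frac14\|b\|_\infty^2\io u_-^2 .
\]
Since $u_-(0)=0$, Gronwall's lemma gives $u\ge0$.
\qed

From now on $(u,v)$ denotes this solution. The only a priori information we need is the following.

\begin{lem}\label{lem_basic}
For each $T>0$ there are $\delta>0$ and $m>0$, independent of $\chi$, such that
\begin{equation}\label{basic}
v(t)\ge\delta\ \mbox{ in }\Omega\qquad\mbox{and}\qquad\|u(t)\|_1+\|v(t)\|_1\le m
\qquad\mbox{for all }t\in[0,\min\{T,\tm\}).
\end{equation}
Under \eqref{H2}, both constants can be chosen independent of $T$. Under \eqref{H1}, this is true of $m$.
\end{lem}
\proof
Since $\Gamma_t(x-y)\ge\Gamma_t(L)$ for $x,y\in\Omega$, we have $e^{t\Delta}\varphi\ge\Gamma_t(L)\io\varphi$ in $\Omega$ whenever $\varphi\ge0$. Therefore
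\[
v(t)=e^{-t}e^{t\Delta}v_0+P_1(uv+B_2)(t)
\ge e^{-t}\min_{\bom}v_0+\Big\{\inf_{s>0}\io B_2(\cdot,s)\Big\}\int_0^te^{-\sigma}\Gamma_\sigma(L)\,d\sigma .
\]
The first summand provides $\delta$ on bounded time intervals. Under \eqref{H2}, the second provides it for all $t\ge1$. Next, integration of \eqref{0} gives
\begin{equation}\label{mass1}
\frac d{dt}\io u+\io uv=\io B_1,\qquad
\frac d{dt}\io(u+v)+\io(u+v)=\io u+\io(B_1+B_2),
\end{equation}
and in particular
\begin{equation}\label{mass2}
\io u(t)+\int_0^t\!\!\io uv=\io u_0+\int_0^t\!\!\io B_1 .
\end{equation}
So $\io u$ is bounded on bounded time intervals, and uniformly in time under \eqref{H1}. Under \eqref{H2} a uniform bound follows from $\frac d{dt}\io u+\delta\io u\le\oB$. In each case the second identity in \eqref{mass1} then bounds $\io(u+v)$ on the same time interval.
\qed

\section{Fundamental estimates resulting from a damped Duhamel formula}\label{sec3}

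Since $\alpha<1$, the function $k$ from Lemma \ref{lem_heat} satisfies
\begin{equation}\label{kappa}
\kappa(\lambda):=\int_0^\infty e^{-\lambda\sigma}k(\sigma)\,d\sigma<\infty\quad\mbox{for }\lambda>0,
\qquad\kappa(\lambda)\to0\quad\mbox{as }\lambda\to\infty.
\end{equation}
We use this once in each equation. Throughout the section $T\in(0,\tm)$, and $m>0$ is such that $\|u(t)\|_1+\|v(t)\|_1\le m$ for $t\in[0,T]$.

\subsection{A bound for $v$ in $W^{1,r}$}

\begin{lem}\label{lem_v}
Let $\lambda\ge1$ be so large that $m\kappa(\lambda)\le\frac12$. Then
\[
\|v(t)\|_W\le V:=2\|v_0\|_W+2\kappa(\lambda)(\lambda m+\oB)\qquad\mbox{for all }t\in[0,T].
\]
\end{lem}
\proof
The number $M:=\max_{[0,T]}\|v(t)\|_W$ is finite. By the second equation in \eqref{0},
\[
v=e^{-\lambda t}e^{t\Delta}v_0+P_\lambda\big(uv+(\lambda-1)v+B_2\big).
\]
Since $\|uv\|_1\le\|u\|_1\|v\|_\infty\le mM$, the first estimate in \eqref{heat} gives
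\[
M\le\|v_0\|_W+\kappa(\lambda)\big(mM+\lambda m+\oB\big)\le\tfrac12M+\tfrac12V,
\]
that is, $M\le V$.
\qed

\subsection{A bound for $u$ in $L^\infty$}

\begin{lem}\label{lem_u}
Suppose in addition that $v\ge\delta>0$ in $\Omega\times[0,T]$. Put $K:=\chi V/\delta$, and let $\mu>0$ be so large that $K\kappa(\mu)\le\frac12$. Then
\[
\|u(t)\|_\infty\le U:=2\|u_0\|_\infty+2\kappa(\mu)(\mu m+\oB)\qquad\mbox{for all }t\in[0,T].
\]
\end{lem}
\proof
By the first equation in \eqref{0}, and because $P_\mu(uv)\ge0$,
\[
0\le u\le e^{-\mu t}e^{t\Delta}u_0-\partial_xP_\mu\Big(\chi\frac uvv_x\Big)+P_\mu(\mu u+B_1).
\]
Lemma \ref{lem_v} shows that $\|\chi\frac uvv_x\|_r\le K\|u\|_\infty$, so that \eqref{heat} gives
\begin{equation}\label{uineq}
\|u(t)\|_\infty\le e^{-\mu t}\|u_0\|_\infty+\int_0^te^{-\mu(t-s)}k(t-s)\Big\{K\|u(s)\|_\infty+\mu\|u(s)\|_1+\|B_1(s)\|_1\Big\}\,ds .
\end{equation}
Hence the finite number $M:=\max_{[0,T]}\|u(t)\|_\infty$ satisfies
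\[
M\le\|u_0\|_\infty+\kappa(\mu)\big(KM+\mu m+\oB\big)\le\tfrac12M+\tfrac12U,
\]
that is, $M\le U$.
\qed

Note that $V$ depends on $T$ only through $m$, and $U$ only through $m$ and $\delta$.

\section{Global existence. Boundedness and decay when (H2) holds}\label{sec4}

\subsection{Proof of Theorem \ref{theo1}}

Suppose that $\tm<\infty$. By Lemma \ref{lem_basic}, \eqref{basic} holds on $[0,\tm)$ with fixed $\delta$ and $m$. Lemmas \ref{lem_v} and \ref{lem_u} then give $\|v(t)\|_W\le V$ and $\|u(t)\|_\infty\le U$ on $[0,\tm)$, which contradicts \eqref{ext}. Thus $\tm=\infty$. The classes \eqref{class} shrink as $r$ increases, so by uniqueness the solution is the same for all $r$.

It remains to check strict positivity. With $b=\chi\frac{v_x}v$, the nonnegative function $u$ solves
\[
u_t-u_{xx}+bu_x+(b_x+v)u=B_1\ge0\qquad\mbox{in }\R\times(0,\infty),
\]
and the coefficients are locally bounded. If $u(x_0,t_0)=0$ for some $x_0$ and some $t_0>0$, the strong maximum principle gives $u\equiv0$ in $\R\times(0,t_0]$. Then $u_0\equiv0$, and $B_1\equiv0$ in $\Omega\times(0,t_0)$.
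\qed

\subsection{Proof of Theorem \ref{theo2}}

Under \eqref{H2}, the constants $\delta$ and $m$ do not depend on $T$, and hence neither do $V$ and $U$. So $\delta\le v\le V$ and $0\le u\le U$ in $\Omega\times(0,\infty)$, and \eqref{uineq} holds for all $t>0$ with fixed $K$ and $\mu$.

Now assume also \eqref{H1p}. By \eqref{mass1} and Lemma \ref{lem_conv} (ii) from the appendix,
\[
\|u(t)\|_1\le e^{-\delta t}\|u_0\|_1+\int_0^te^{-\delta(t-s)}\|B_1(s)\|_1\,ds\to0\qquad\mbox{as }t\to\infty.
\]
Again by Lemma \ref{lem_conv} (ii), the contribution of $\mu\|u(s)\|_1+\|B_1(s)\|_1$ to \eqref{uineq} therefore tends to zero. By Lemma \ref{lem_conv} (i), the finite number $\ell:=\limsup_{t\to\infty}\|u(t)\|_\infty$ thus satisfies $\ell\le K\kappa(\mu)\ell\le\frac12\ell$. Hence $\ell=0$.
\qed

\section{Bounds and stabilization for $v$ under (H1). Proof of Theorem \ref{theo3}}\label{sec5}

Lemma \ref{lem_v} involves neither $\chi$ nor a lower bound for $v$. Under \eqref{H1}, the constant $m$ is independent of $T$ and $\chi$. So $\|v(t)\|_W\le V$ for all $t>0$ with $V$ independent of $\chi$, which is the first claim.

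Now assume also \eqref{H3}. The function $v_\infty\in W^{2,2}(\Omega)\subset W^{1,r}(\Omega)$ is a stationary solution of the Neumann problem for $z_t=z_{xx}-z+B_{2,\infty}$, and so $v_\infty=e^{-t}e^{t\Delta}v_\infty+P_1B_{2,\infty}$. We subtract this from $v=e^{-t}e^{t\Delta}v_0+P_1(uv+B_2)$ and use \eqref{heat} to obtain
\[
\|v(t)-v_\infty\|_W\le e^{-t}\|v_0-v_\infty\|_W+\int_0^te^{-(t-s)}k(t-s)h(s)\,ds,
\]
where
\[
h(s):=\io u(s)v(s)+\|B_2(s)-B_{2,\infty}\|_1\le mV+\oB+\|B_{2,\infty}\|_1 .
\]
By \eqref{mass2} and \eqref{H1} we have $\int_0^\infty\!\io uv<\infty$. Together with \eqref{H3} and the Cauchy--Schwarz inequality, this shows that $\int_t^{t+1}h\to0$ as $t\to\infty$. Lemma \ref{lem_conv} (ii) now gives $\|v(t)-v_\infty\|_W\to0$.
\qed

\section{Appendix: A convolution lemma}

The following elementary fact was used only for the statements on convergence.

\begin{lem}\label{lem_conv}
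Let $a\ge0$ be integrable on $(0,\infty)$, let $h\ge0$ be bounded and measurable on $(0,\infty)$, and put $y(t):=\int_0^ta(\sigma)h(t-\sigma)\,d\sigma$.
\begin{itemize}
\item[(i)] We have $\limsup_{t\to\infty}y(t)\le\big(\int_0^\infty a\big)\cdot\limsup_{t\to\infty}h(t)$.
\item[(ii)] If $\int_t^{t+1}h\to0$ as $t\to\infty$, then $y(t)\to0$ as $t\to\infty$.
\end{itemize}
\end{lem}
\proof
Part (i) is Fatou's lemma for the upper limit, with the integrable majorant $a\cdot\sup h$. For (ii), let $N\in\N$ and $E_N:=\{\sigma>0:\ \sigma>N\mbox{ or }a(\sigma)>N\}$. Then
\[
y(t)\le N\int_{t-N}^th+(\sup h)\int_{E_N}a\qquad\mbox{for all }t>N.
\]
Let first $t\to\infty$ and then $N\to\infty$.
\qed

\end{document}
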